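\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\title{Symmetric Homoclinic Orbits and Transversal Intersections of Invariant Manifolds in the Double Pendulum for All Masses and Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the planar double pendulum is chaotic for every choice of its two masses and two lengths. On each sufficiently high energy level there is a hyperbolic periodic orbit whose stable and unstable manifolds intersect transversally along symmetric homoclinic orbits. Each such level therefore has positive topological entropy and carries no nonconstant real analytic first integral. No mass ratio or length ratio is assumed small or is excluded, and the proof does not use a computer.
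\end{abstract}

\section{Introduction}\label{sec:intro}

The double pendulum is a standard example of chaotic motion. Its chaos is well documented in simulations and in experiments \cite{RS,SGWY}, and the transport along its invariant manifolds has been studied numerically in detail \cite{KBKB}. In this paper we address the problem of proving that it is chaotic whatever its masses and lengths are.

The rigorous results on real dynamics that we know of all restrict the parameters. Burov \cite{Bu} and Dullin \cite{Du} applied the Poincar\'e--Melnikov method close to parameter values at which the pendulum is integrable. Ivanov \cite{Iv} found transversal homoclinic orbits in limiting regimes, such as that of a small mass ratio. Bolotin and Negrini \cite{BN} used a variational method to prove nonintegrability near the energy of the upper equilibrium, under an inequality on the masses and lengths. Differential Galois theory has also been applied to systems of this type, see for instance \cite{SS}. It concerns meromorphic integrals in the complex phase space, and by itself it does not produce real chaotic orbits.

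We remove the restrictions on masses and lengths. Our first main result, Theorem \ref{th:main1}, gives transversal homoclinic orbits on all sufficiently high energy levels. The second, Theorem \ref{th:main2}, states the consequences for entropy and integrability. Both also cover an open set of compound pendula, as well as the pendulum made of two identical uniform rods.

Our use of reversibility is in the spirit of Capi\'nski's work on Lyapunov orbits in the restricted three body problem \cite{Ca}. One starts with a family of symmetric hyperbolic orbits parameterized by energy, and follows just one of the two invariant manifolds to a section. The reversing symmetry supplies the other manifold and the point of intersection (compare \cite{De}). Transversality becomes the statement that one slope is not zero. In \cite{Ca} this slope is enclosed for a single mass parameter, by means of a well chosen coordinate on the fibers, cone conditions and interval arithmetic.

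Here the slope has to be controlled on a noncompact set of parameters. It is classical that high energy is equivalent to weak gravity \cite{RS}, and to first order in gravity the slope is a Poincar\'e--Melnikov integral \cite{Me}. The difficulty is to show that this oscillatory integral does not vanish. We have no closed formula for it, and it is exponentially small in part of the parameter space. The new ingredient is a coordinate $U$ on the fibers with two properties. The integrand is a power series in $U$ with nonnegative coefficients, and every power of $U$ makes a positive contribution. In the exponentially small regime we prove the second property by replacing a Fourier transform with its modulus, a device we take from the theory of solitary waves \cite{LS}. Positivity of coefficients was used by Suris \cite{Su} for the related question of whether the splitting constants of maps vanish; see \cite{BGM} for the role of those constants.

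Section \ref{sec:prelim} describes the model and recalls the facts we quote. In section \ref{sec:family} we introduce coordinates and the family of periodic orbits, and in section \ref{sec:outline} we state the results. Section \ref{sec:slope} reduces transversality to the sign of an integral. Section \ref{sec:cone} determines this sign and completes the proofs. Closing remarks are in section \ref{sec:closing}, and one lemma on power series is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Planar Double Pendulum}

Let $x,y\in\R/2\pi\mathbb{Z}$ be the angles between the two arms and the downward vertical. The kinetic and potential energies are
\begin{equation}\label{eq:model}
T=\tfrac12\left(A\dot x^2+2C\cos(y-x)\,\dot x\dot y+B\dot y^2\right),\qquad V=-a\cos x-b\cos y,
\end{equation}
where $A,B,C,a,b>0$ and $C^2<AB$. Throughout the paper we assume that
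\begin{equation}\label{eq:hyp}
C(a^2+b^2)\le ab\,(A+B).
\end{equation}

The classical double pendulum consists of point masses $m_1,m_2>0$ on massless rods of lengths $l_1,l_2>0$, in gravity $g>0$. In this case
\[
A=(m_1+m_2)l_1^2,\quad B=m_2l_2^2,\quad C=m_2l_1l_2,\quad a=(m_1+m_2)gl_1,\quad b=m_2gl_2 .
\]
Since $b/a=C/A$, condition (\ref{eq:hyp}) reads $C^2\le AB$. \emph{It therefore holds for all masses and lengths.} For two identical uniform rods we have $A:B:C=8:2:3$ and $a:b=3:1$, and (\ref{eq:hyp}) holds with equality.

We write $\mathcal M(E)$ for the level set $\{T+V=E\}$. For $E>a+b$ it is a connected compact analytic manifold of dimension three. The flow is reversed by the involution
\[
S(x,y,\dot x,\dot y)=(-x,-y,\dot x,\dot y).
\]
An orbit is called symmetric if it is invariant under $S$.

\subsection{Hyperbolic Orbits and Homoclinic Orbits}

We use two classical facts. The first is that a hyperbolic periodic orbit has a locally unique continuation under smooth perturbations, and that this orbit and compact pieces of its invariant manifolds depend smoothly on the perturbation parameter. The second is the following theorem of Birkhoff, Smale and Moser.

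\begin{theorem}[{\cite[Chapter III]{Mo}}]\label{th:smale}
Suppose that a real analytic flow on a connected compact three dimensional manifold has a hyperbolic periodic orbit of saddle type with a transversal homoclinic orbit. Then some return map has a compact hyperbolic invariant set on which it is conjugate to the full shift on two symbols. The flow has positive topological entropy, and each of its real analytic first integrals is constant.
\end{theorem}

\subsection{Notations}

The Fourier transform is $\hat f(\omega)=\int_\R f(s)e^{-i\omega s}ds$. We denote by $\mathcal C$ the cone of real power series $\sum_{n\ge0}f_nU^n$ with $f_n\ge0$ for all $n\ge1$. The subcone on which also $f_0\ge0$ is denoted by $\mathcal C_+$. It is closed under multiplication.

\section{Existence of a Family of Hyperbolic Periodic Orbits}\label{sec:family}

Since $A+B>2C$, there are unique $\alpha>\beta>0$ with $\alpha^2+\beta^2=A+B$ and $\alpha\beta=C$. We set
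\[
\rho=\alpha-\beta,\qquad \eta=\frac{4C}{(\alpha+\beta)^2},\qquad
\sigma=\frac12+\frac{B-A}{2(\alpha^2-\beta^2)},\qquad k=\sqrt{\frac{AB-C^2}{C\rho^2}} .
\]
From $(\alpha^2-\beta^2)^2=(A+B)^2-4C^2$ we get $\eta k^2=4\sigma(1-\sigma)$. Hence
\begin{equation}\label{eq:ranges}
0<\eta<1,\qquad 0<\sigma<1,\qquad \eta k^2\le1 .
\end{equation}

Let $\varphi=y-x$, regarded as a real variable, and let
\[
J=A+B+2C\cos\varphi=|\alpha+\beta e^{i\varphi}|^2,\qquad \Delta=AB-C^2\cos^2\varphi .
\]
We define new coordinates $\vartheta\in\R$ and $\psi\in\R/2\pi\mathbb Z$ by
\begin{equation}\label{eq:coords}
e^{i\vartheta}=\frac{\alpha e^{i\varphi}+\beta}{\alpha+\beta e^{i\varphi}},\quad \vartheta(0)=0,\qquad
\psi=x+\frac{\varphi-\vartheta}{2}+\sigma\vartheta .
\end{equation}
They are global coordinates on a cylinder which covers the configuration torus. The function $\vartheta(\varphi)$ is odd and increasing, and $\vartheta(\pi)=\pi$. We also write
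\[
q=\cos\frac\vartheta2,\qquad G=\frac1{1-\eta q^2},\qquad N=\frac{\Delta J}{(\alpha^2-\beta^2)^2}.
\]

\begin{lemma}\label{lem:coords}
We have $J=\rho^2G$, $\;T=\frac12(J\dot\psi^2+N\dot\vartheta^2)$ and $V=-\re\left(e^{i\psi}Z(\vartheta)\right)$, where
\[
Z(\vartheta)=\sqrt J\left(\lambda_1e^{-i\sigma\vartheta}+\lambda_2e^{i(1-\sigma)\vartheta}\right).
\]
The constants $\lambda_1,\lambda_2$ are nonnegative and not both zero.
\end{lemma}

\begin{proof}
Solving (\ref{eq:coords}) for $e^{i\varphi}$ gives $\alpha+\beta e^{i\varphi}=(\alpha^2-\beta^2)/(\alpha-\beta e^{i\vartheta})$. Since $|\alpha-\beta e^{i\vartheta}|^2=(\alpha+\beta)^2(1-\eta q^2)$, we get $J=\rho^2G$.

Next, $d\vartheta/d\varphi=(\alpha^2-\beta^2)/J$, and so $d\psi=dx+J^{-1}(B+C\cos\varphi)\,d\varphi$. Completing the square in (\ref{eq:model}) gives $2T=J\dot\psi^2+\Delta\dot\varphi^2/J$, which is the formula for $T$.

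The argument of $\alpha+\beta e^{i\varphi}$ is $(\varphi-\vartheta)/2$. Therefore
\[
\alpha e^{ix}+\beta e^{iy}=\sqrt J\,e^{i(\psi-\sigma\vartheta)},\qquad
\beta e^{ix}+\alpha e^{iy}=\sqrt J\,e^{i(\psi+(1-\sigma)\vartheta)} .
\]
The formula for $V$ follows, with $\lambda_1=(a\alpha-b\beta)/(\alpha^2-\beta^2)$ and $\lambda_2=(b\alpha-a\beta)/(\alpha^2-\beta^2)$. The sum $\lambda_1+\lambda_2$ is positive. The product $\lambda_1\lambda_2$ is a positive multiple of $ab(A+B)-C(a^2+b^2)$, which is nonnegative by (\ref{eq:hyp}).
\end{proof}

We divide the momenta by $\sqrt{2E}$ and put $\varepsilon=1/(2E)$. Up to a constant change of time, the flow on $\mathcal M(E)$ becomes the flow of
\begin{equation}\label{eq:H}
H_\varepsilon=\frac{p_\vartheta^2}{2N}+\frac{p_\psi^2}{2\rho^2}\left(1-\eta\cos^2\frac\vartheta2\right)-\varepsilon\re\left(e^{i\psi}Z(\vartheta)\right)
\end{equation}
on the level $H_\varepsilon=\frac12$. The symmetry takes the form $S(\psi,\vartheta,p_\psi,p_\vartheta)=(-\psi,-\vartheta,p_\psi,p_\vartheta)$.

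For $\varepsilon=0$ the angular momentum $p_\psi$ is conserved. The level contains the periodic orbits
\[
L^\pm_0=\{\vartheta=\pm\pi,\ p_\vartheta=0,\ p_\psi=\rho\}.
\]
They are two lifts of one motion, in which the folded pendulum rotates as a rigid body. For fixed $p_\psi$ the points $\vartheta=\pm\pi$, $p_\vartheta=0$ are nondegenerate saddles of (\ref{eq:H}). On the energy level, $p_\psi-\rho$ is of second order in the distance from these points. Hence $L_0^\pm$ are hyperbolic. They are joined by the separatrices
\[
\Gamma^\pm=\left\{p_\psi=\rho,\ p_\vartheta=\pm\sqrt{\eta N}\cos\frac\vartheta2\right\}.
\]
For $|\vartheta|<\pi$, the orbits on $\Gamma^\pm$ go from $L_0^\mp$ to $L_0^\pm$. Note that each $\Gamma^\pm$ is a smooth graph over the cylinder, also across $\vartheta=\pm\pi$.

\begin{proposition}\label{prop:family}
For all large $E$ the level $\mathcal M(E)$ contains a symmetric hyperbolic periodic orbit $L(E)$, whose lifts $L^\pm_\varepsilon$ are the continuations of $L_0^\pm$. Over the cylinder $-1\le\pm\vartheta\le\pi+1$, a piece of $W^s(L^\pm_\varepsilon)$ is a graph which depends smoothly on $\varepsilon$ and coincides with $\Gamma^\pm$ for $\varepsilon=0$.
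\end{proposition}

\begin{proof}
This is the persistence of hyperbolic orbits and of compact pieces of their stable manifolds. The unperturbed orbit on the torus is symmetric, so its continuation is symmetric by local uniqueness.
\end{proof}

We denote the $p_\psi$ component of this graph by $P^\pm(\varepsilon,\psi,\vartheta)$.

We shall need the motion along the separatrices. Define $\tau\in\R$ by $\sin(\vartheta/2)=\pm\tanh\tau$ on $\Gamma^\pm$, so that $q=\sech\tau$. Let $s$ be the increment of $\psi$ along an orbit, counted from its passage through $\vartheta=0$.

\begin{lemma}\label{lem:sep}
On both separatrices $ds/d\tau>0$ and
\begin{equation}\label{eq:s}
\left(\frac{ds}{d\tau}\right)^2=k^2(1-\eta q^2)+\frac{\eta q^2(1-q^2)}{1-\eta q^2}.
\end{equation}
In particular $k\sqrt{1-\eta}\le ds/d\tau\le\max(1,k)$.
\end{lemma}

\begin{proof}
We have $\dot\psi=\rho/J$, $\dot\vartheta=\pm q\sqrt{\eta/N}$ and $d\vartheta/d\tau=\pm2q$. It follows that $ds/d\tau>0$ and $(ds/d\tau)^2=\Delta/(CJ)$. Now $\Delta=(AB-C^2)+C^2\sin^2\varphi$, and
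\[
C^2\sin^2\varphi=\tfrac14(J-\rho^2)\left((\alpha+\beta)^2-J\right)=\tfrac14\cdot J\eta q^2\cdot4C(1-q^2)G .
\]
This gives (\ref{eq:s}). The last term of (\ref{eq:s}) lies between $0$ and $\eta q^2$, which gives the bounds.
\end{proof}

Thus $\tau$ is an odd increasing function of $s\in\R$. From now on $\vartheta(s)$ denotes the value of $\vartheta$ on $\Gamma^+$; the value on $\Gamma^-$ is $-\vartheta(s)$.

\section{Outline of Results for Intersections of Invariant Manifolds}\label{sec:outline}

\begin{theorem}[First main result]\label{th:main1}
Consider a double pendulum with arbitrary masses and lengths or, more generally, a system (\ref{eq:model}) satisfying (\ref{eq:hyp}). There is an $E_0$ such that for every $E>E_0$ the manifolds $W^s(L(E))$ and $W^u(L(E))$ intersect transversally in $\mathcal M(E)$ along two symmetric homoclinic orbits. One of them passes through the hanging position $x=y=0$, and the other through the upright position $x=y=\pi$.
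\end{theorem}

\begin{theorem}[Second main result]\label{th:main2}
Under the same assumptions, for every $E>E_0$ the flow on $\mathcal M(E)$ contains a horseshoe, has positive topological entropy, and has no nonconstant real analytic first integral. Every real analytic first integral on the phase space is functionally dependent on the energy.
\end{theorem}

The proofs rest on one inequality. For $\nu\in(0,1)$ let
\begin{equation}\label{eq:M}
h_\nu=G^{3/2}\cos\nu\vartheta,\qquad M_\nu=\int_0^\infty\left(h_\nu(\vartheta(s))-\cos\pi\nu\right)\cos s\,ds .
\end{equation}
The integral converges absolutely, because $\vartheta(s)\to\pi$ exponentially fast and $G=1$ at $\vartheta=\pi$.

\begin{proposition}\label{prop:positive}
If $0<\eta<1$, $k>0$ and $\eta k^2\le1$, then $M_\nu>0$ for every $\nu\in(0,1)$.
\end{proposition}

\section{Reversibility and the Slope Condition}\label{sec:slope}

Consider the sections $\Sigma^\pm=\{\vartheta=0,\ \pm p_\vartheta>0\}$ of the energy level, with coordinates $(\psi,p_\psi)$. They are transversal to the flow. By Proposition \ref{prop:family}, the manifold $W^s(L_\varepsilon^\pm)$ meets $\Sigma^\pm$ along the curve
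\[
p_\psi=P^\pm(\varepsilon,\psi,0).
\]
The symmetry $S$ preserves $\Sigma^\pm$ and exchanges $L^+_\varepsilon$ with $L^-_\varepsilon$. Hence $W^u(L^\mp_\varepsilon)$ meets $\Sigma^\pm$ along the mirror curve
\[
p_\psi=P^\pm(\varepsilon,-\psi,0).
\]
The two curves meet at $\psi=0$ and at $\psi=\pi$, where their slopes are opposite. We have to show that, for one choice of the sign, these slopes are not zero.

\begin{lemma}\label{lem:slope}
There are real numbers $\mu^\pm$ such that, in the $C^1$ norm with respect to $\psi$,
\begin{equation}\label{eq:split}
P^\pm(\varepsilon,\psi,0)-P^\pm(\varepsilon,-\psi,0)=2\varepsilon\mu^\pm\sin\psi+O(\varepsilon^2).
\end{equation}
They satisfy
\begin{equation}\label{eq:sum}
\mu^++\mu^-=2\rho^2\left(\lambda_1M_\sigma+\lambda_2M_{1-\sigma}\right).
\end{equation}
\end{lemma}

\begin{proof}
Fix a sign and write $P^\pm=\rho+\varepsilon P_1+O(\varepsilon^2)$. Along the orbits of (\ref{eq:H}) we have $\dot p_\psi=\varepsilon\re(ie^{i\psi}Z)$. The graph is invariant and its term of order zero is constant. Therefore $\dot P_1=\re(ie^{i\psi}Z)$ along the unperturbed flow on $\Gamma^\pm$. That flow commutes with the translations in $\psi$, so $Y=\partial_\psi P_1$ satisfies $\dot Y=-\re(e^{i\psi}Z)$.

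Expand $Y=\sum_{j\ge1}\re\left(Y_j(\vartheta)e^{ij\psi}\right)$, and evaluate $Y_j$ and $Z$ at $\pm\vartheta(s)$. Since $dt/ds=J/\rho$, we obtain
\[
\frac d{ds}\left(Y_1e^{is}\right)=-\frac{JZ}{\rho}\,e^{is},\qquad \frac d{ds}\left(Y_je^{ijs}\right)=0\quad\text{for }j\ge2 .
\]
Each $Y_j$ is continuous at $\vartheta=\pm\pi$, so it has a limit as $s\to\infty$. For $j\ge2$ this forces $Y_j(0)=0$. Hence (\ref{eq:split}) holds with $\mu^\pm=\re Y_1(0)$.

Now multiply the equation for $Y_1$ by $e^{-\delta s}$, with $\delta>0$, and integrate over $[0,\infty)$. Because $Y_1$ has a limit, $\delta\int_0^\infty Y_1e^{(i-\delta)s}ds\to0$ as $\delta\to0$. We conclude that
\[
\mu^\pm=\rho^2\lim_{\delta\to0}\re\int_0^\infty e^{(i-\delta)s}G^{3/2}\left(\lambda_1e^{\mp i\sigma\vartheta(s)}+\lambda_2e^{\pm i(1-\sigma)\vartheta(s)}\right)ds .
\]
Adding the two formulas gives
\[
\mu^++\mu^-=2\rho^2\lim_{\delta\to0}\int_0^\infty e^{-\delta s}\left(\lambda_1h_\sigma+\lambda_2h_{1-\sigma}\right)\cos s\,ds .
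\]
Constants do not contribute to this limit, since $\int_0^\infty e^{-\delta s}\cos s\,ds\to0$. This proves (\ref{eq:sum}).
\end{proof}

\begin{remark}
It is important that we use the two separatrices together. The integrand in each of $\mu^\pm$ has a varying complex phase in addition to $e^{is}$. Their sum is the cosine transform of a real function.
\end{remark}

\section{Cone Conditions and the Sign of the Slope}\label{sec:cone}

In this section we prove Proposition \ref{prop:positive}, and then the main results.

\subsection{Parameterization of the Fibers}

On the separatrices we use the coordinate
\begin{equation}\label{eq:U}
U=\frac1{1+2\cosh\tau}\in\left(0,\tfrac13\right],\qquad q=\frac{2U}{1-U}.
\end{equation}
Its value tends to zero at the periodic orbit and equals $\frac13$ on the section. In this coordinate the integrand of (\ref{eq:M}) lies in the cone $\mathcal C$.

\begin{lemma}\label{lem:series}
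Let $\eta,\nu\in(0,1)$. For $0\le\vartheta\le\pi$ we have
\[
h_\nu=\cos\pi\nu+\sum_{n\ge1}c_nU^n,\qquad c_1>0,\qquad c_n\ge0\ \text{ for }n\ge2 .
\]
The radius of convergence of the series is greater than $\frac13$.
\end{lemma}

The proof is in the appendix. Let $u(s)$ be the value of $U$ at $\tau=\tau(s)$. By Lemma \ref{lem:sep} the function $u$ is smooth and even, decreases on $[0,\infty)$, and decays exponentially together with its derivatives. In view of Lemma \ref{lem:series}, it remains to prove that
\begin{equation}\label{eq:goal}
\int_0^\infty u(s)^n\cos s\,ds>0\qquad\text{for all }n\ge1 .
\end{equation}
The argument depends on the size of $k$.

\subsection{The Case $k^2\le2$}

Here $u$ decays so fast that the first arch of the cosine dominates.

\begin{lemma}\label{lem:small}
If $k^2\le2$, then (\ref{eq:goal}) holds.
\end{lemma}

\begin{proof}
Let $u_0(s)=1/(1+2\cosh(s/\sqrt2))$. By Lemma \ref{lem:sep} we have $d\tau/ds\ge1/\sqrt2$, and so $\tau(s)\ge s/\sqrt2$ for $s\ge0$. The function $-d\log U/d\tau=2\sinh\tau/(1+2\cosh\tau)$ is nonnegative and increasing for $\tau\ge0$. Hence $u/u_0$ is nonincreasing on $[0,\infty)$, and so is $r=u^n/u_0$.

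On $[0,3\pi/2]$ the cosine changes sign once, from positive to negative, at $\pi/2$. Therefore
\[
\int_0^{3\pi/2}u^n\cos s\,ds\ge r(\pi/2)\int_0^{3\pi/2}u_0\cos s\,ds .
\]
For $X\ge3\pi/2$ we have $\int_{3\pi/2}^X\cos s\,ds\in[0,2]$. Consequently, every integrable decreasing $f>0$ satisfies
\[
0\le\int_{3\pi/2}^\infty f\cos s\,ds\le2f(3\pi/2).
\]
We apply the lower bound to $f=u^n$ and the upper bound to $f=u_0$. It then suffices to check that $\int_0^\infty u_0\cos s\,ds>2u_0(3\pi/2)$. The classical formula
\[
\int_0^\infty\frac{\cos\omega t}{1+2\cosh t}\,dt=\frac\pi{\sqrt3}\,\frac{\sinh(\pi\omega/3)}{\sinh\pi\omega}
\]
gives
\[
\int_0^\infty u_0\cos s\,ds=\pi\sqrt{\frac23}\;\frac{\sinh(\sqrt2\,\pi/3)}{\sinh(\sqrt2\,\pi)}>2.5\cdot\frac{2}{43}>\frac1{10}.
\]
On the other hand $\cosh\left(3\pi/(2\sqrt2)\right)>10$, so $2u_0(3\pi/2)<\frac1{10}$.
\end{proof}

\subsection{The Case $k^2\ge2$}

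As $k\to\infty$ the integrals (\ref{eq:goal}) become exponentially small, and a comparison of arches cannot determine their sign. We show instead that $u$ solves an equation whose nonlinearity lies in $\mathcal C_+$, and deduce that its whole Fourier transform is positive.

\begin{lemma}\label{lem:ode}
Let $k^2\ge2$ and $\eta k^2\le1$. Then
\begin{equation}\label{eq:ode}
k^2(u')^2=u^2-2\Phi(u),\qquad -k^2u''+u=\Phi'(u),
\end{equation}
where $\Phi(U)=\sum_{n\ge3}\Phi_nU^n$ has radius of convergence greater than $\frac13$, all $\Phi_n\ge0$, and $\Phi_3=1$.
\end{lemma}

\begin{proof}
Put $Q=q^2$ and $\kappa=1/k^2$, so that $\eta\le\kappa\le\frac12$. From (\ref{eq:U}) we get $(dU/d\tau)^2=U^2(1-U)^2(1-Q)$. Together with (\ref{eq:s}) this gives
\[
k^2(u')^2=u^2(1-u)^2R(Q),\qquad
R(Q)=\frac{(1-Q)(1-\eta Q)}{1-\eta(2-\kappa)Q-\eta(\kappa-\eta)Q^2}.
\]
The coefficients $\eta(2-\kappa)$ and $\eta(\kappa-\eta)$ are nonnegative, and the denominator equals $(1-\eta)^2>0$ at $Q=1$. Hence the denominator has no zeros with $|Q|\le1$. Write $R=1-\sum_{n\ge1}d_nQ^n$. Comparing coefficients, we find
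\begin{align*}
d_1&=1-\eta+\eta\kappa\ge\tfrac12,\\
d_2&=\eta\left[(1-\eta)(1-2\kappa)+\eta\kappa(1-\kappa)\right]\ge0,\\
d_n&=\eta(2-\kappa)d_{n-1}+\eta(\kappa-\eta)d_{n-2}\qquad\text{for }n\ge3 .
\end{align*}
Thus all $d_n\ge0$. Substituting $Q=4U^2/(1-U)^2$, we obtain the first equation of (\ref{eq:ode}) with
\[
2\Phi(U)=2U^3+(4d_1-1)U^4+\sum_{n\ge2}4^nd_n\,\frac{U^{2n+2}}{(1-U)^{2n-2}} .
\]
Every term belongs to $\mathcal C_+$. The sum converges for $U$ slightly larger than $\frac13$, since the series of $R$ converges for $Q$ slightly larger than $1$. The second equation follows by differentiation for $s\ne0$, and by continuity at $s=0$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $k^2\ge2$ and $\eta k^2\le1$. Then the Fourier transform of $u^n$ is positive on $\R$ for every $n\ge1$. In particular (\ref{eq:goal}) holds.
\end{lemma}

\begin{proof}
For real $w\in H^1(\R)$ with $|w|\le\frac13$ define
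\[
I(w)=\int_\R\left(\frac{k^2(w')^2+w^2}{2}-\Phi(w)\right)ds .
\]
We first establish two properties of $I$.

Let $W(U)=U^2-2\Phi(U)$. By (\ref{eq:ode}) it is nonnegative on $[0,\frac13]$. Suppose that $w(0)=\frac13$. Since $\Phi(w)\le\Phi(|w|)$ and $w\to0$ at $\pm\infty$, we have
\begin{equation}\label{eq:lower}
I(w)\ge\int_\R k|w'|\sqrt{W(|w|)}\,ds\ge2k\int_0^{1/3}\sqrt{W(U)}\,dU=I(u).
\end{equation}
The last equality is a consequence of the first equation of (\ref{eq:ode}).

Multiplying the second equation of (\ref{eq:ode}) by $u$ and integrating gives $\int(k^2(u')^2+u^2)=\sum n\Phi_n\int u^n$. Hence, for $0<t<1$,
\begin{equation}\label{eq:ray}
\frac d{dt}I(tu)=\sum_{n\ge3}n\Phi_n\left(t-t^{n-1}\right)\int_\R u^n\,ds>0 .
\end{equation}

The function $\hat u$ is real, even and integrable. Let $u^\sharp$ be the inverse Fourier transform of $|\hat u|$. It is real, belongs to $H^1(\R)$, and satisfies $|u^\sharp|\le u^\sharp(0)$ and $u^\sharp(0)\ge u(0)=\frac13$. Choose $t\in(0,1]$ so that $w=tu^\sharp$ has $w(0)=\frac13$. By the Plancherel theorem, the quadratic parts of $I(w)$ and $I(tu)$ are equal. For $n\ge3$, with $n$ factors in the convolution,
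\[
\int_\R w^n\,ds=\frac{t^n}{(2\pi)^{n-1}}\left(|\hat u|*\dots*|\hat u|\right)(0)\ge\int_\R(tu)^n\,ds .
\]
As all $\Phi_n\ge0$, it follows that $I(w)\le I(tu)$. If $t<1$, then (\ref{eq:lower}) and (\ref{eq:ray}) give
\[
I(u)\le I(w)\le I(tu)<I(u),
\]
which is impossible. So $t=1$. This means that $\int|\hat u|=\int\hat u$, that is, $\hat u\ge0$.

Since $u$ decays exponentially, $\hat u$ is real analytic. It is not identically zero, so it is positive almost everywhere. Its convolution powers are then positive everywhere, which proves the claim for $n\ge2$. For $n=1$ we transform the second equation of (\ref{eq:ode}) and get
\[
(1+k^2\omega^2)\,\hat u(\omega)=\sum_{n\ge3}n\Phi_n\,\widehat{u^{n-1}}(\omega)>0 .
\]
The integral in (\ref{eq:goal}) equals $\frac12\widehat{u^n}(1)$, so it is positive.
\end{proof}

\subsection{Proofs of Theorems \ref{th:main1} and \ref{th:main2}}

By Lemma \ref{lem:series},
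\[
M_\nu=\sum_{n\ge1}c_n\int_0^\infty u^n\cos s\,ds .
\]
Termwise integration is allowed, because $\sum c_nu^n$ is bounded by a constant multiple of $u$. All the integrals are positive by Lemmas \ref{lem:small} and \ref{lem:large}. Since $c_1>0$ and $c_n\ge0$, Proposition \ref{prop:positive} follows.

By (\ref{eq:ranges}) the proposition applies with $\nu=\sigma$ and with $\nu=1-\sigma$. Lemma \ref{lem:coords} and (\ref{eq:sum}) now give
\[
\mu^++\mu^->0 .
\]
Choose a sign for which $\mu^\pm>0$. The left hand side of (\ref{eq:split}) vanishes at $\psi=0$ and $\psi=\pi$. For all small $\varepsilon>0$, formula (\ref{eq:split}) shows that these zeros are simple and that there are no others. So the stable curve and the unstable curve cross transversally in $\Sigma^\pm$ at exactly these two points. Both manifolds contain the direction of the flow, so they are transversal in the energy level.

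The two points are fixed by $S$, and hence their orbits are symmetric. At $\vartheta=0$ we have $x=y=\psi$, so they are the hanging and the upright position. Finally, $L^+_\varepsilon$ and $L^-_\varepsilon$ project to the same orbit $L(E)$. The two connections therefore project to transversal homoclinic orbits of $L(E)$. This proves Theorem \ref{th:main1}.

We may take $E_0>a+b$. The assertions of Theorem \ref{th:main2} about $\mathcal M(E)$ then follow from Theorem \ref{th:smale}. A real analytic first integral $F$ on the phase space is constant on each $\mathcal M(E)$ with $E>E_0$. So $dF\wedge d(T+V)$ vanishes on an open set, and by analyticity it vanishes everywhere. This proves Theorem \ref{th:main2}.

\section{Closing Remarks and Future Work}\label{sec:closing}

We have shown that no choice of masses and lengths makes the double pendulum integrable, and that chaotic motions exist on all high energy levels. The proof also gives the angle of intersection. In the coordinates $(\psi,p_\psi)$ on $\Sigma^\pm$ it equals $|\mu^\pm|/E+O(E^{-2})$.

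The threshold $E_0$ depends on the parameters, and we have not estimated it. For the classical pendulum
\[
k^2=\frac{m_1l_1l_2}{m_1l_1^2+m_2(l_1-l_2)^2}.
\]
The exponentially small regime is thus that of a long and light second arm, and there we expect the present method to give a very large $E_0$. Our result says nothing about low and intermediate energies. For given parameters, one could try to continue $L(E)$ and the slope condition down to moderate energies with the validated methods of \cite{Ca}.

Condition (\ref{eq:hyp}) was used only to ensure that $\lambda_1,\lambda_2\ge0$. For a compound pendulum which violates it, formula (\ref{eq:sum}) still holds. The two theorems then remain true, except possibly at one value of $a/b$ for each $A,B,C$, namely the value at which $\lambda_1M_\sigma+\lambda_2M_{1-\sigma}=0$. We do not know whether this value can be positive.

\section{Appendix}\label{sec:appendix}

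Here we prove Lemma \ref{lem:series}. Let
\[
F_\nu=\cos\nu\vartheta=\cos(2\nu\arccos q).
\]
This function is holomorphic for $q\in\mathbb C\setminus(-\infty,-1]$. As a function of $U$ it is therefore holomorphic outside the real rays $|U|\ge1$. Its expansion begins with
\begin{equation}\label{eq:taylor}
F_\nu=\cos\pi\nu+4\nu\sin\pi\nu\;U+\left(4\nu\sin\pi\nu-8\nu^2\cos\pi\nu\right)U^2+\cdots .
\end{equation}
All positive powers of $G=(1-\eta q^2)^{-1}$ belong to $\mathcal C_+$, and their series converge for $|U|<1/(1+2\sqrt\eta)$. This radius exceeds $\frac13$. Since $G=1+O(U^2)$, we have $c_1=4\nu\sin\pi\nu>0$. It remains to show that $h_\nu=G^{3/2}F_\nu\in\mathcal C$.

\subsection{The Case $\nu\le1/2$}

We show that $F_\nu\in\mathcal C_+$, which implies that $h_\nu\in\mathcal C_+$. For $\nu=\frac12$ we have $F_\nu=q$, so let $\nu<\frac12$. The constant term $\cos\pi\nu$ is positive.

The map $U\mapsto q$ preserves the upper half plane. At $q=-\cosh v+i0$ with $v>0$ we have $\im F_\nu=\sin2\pi\nu\,\sinh2\nu v$. The function $F_\nu$ is bounded near $U=\infty$ and near $U=-1$. Near $U=1$ it is $O(|1-U|^{-2\nu})$, which is integrable. Collapsing the Cauchy integral onto the two rays, we find that for $n\ge1$ the coefficient of $U^n$ equals
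\[
\frac{\sin2\pi\nu}{\pi}\int_1^\infty\left(\sinh2\nu v_+(t)+(-1)^{n+1}\sinh2\nu v_-(t)\right)\frac{dt}{t^{n+1}},
\qquad \cosh v_\pm(t)=\frac{2t}{t\mp1}.
\]
This is positive, because $v_+>v_->0$.

\subsection{The Case $\nu>1/2$}

The identity $F_\nu=2F_{\nu/2}^2-1$ and the previous case show that $F_\nu\in\mathcal C$. The constant term is now negative, so multiplication by $G^{3/2}$ needs an argument. We shall show that $dh_\nu/dU\in\mathcal C_+$.

Put $\gamma=\nu-\frac12\in(0,\frac12)$. We have $(1-q^2)\,dF_\nu/dq=2\nu\sin(\vartheta/2)\sin\nu\vartheta=2\nu(F_\gamma-qF_\nu)$. Using $dq/dU=2/(1-U)^2$, we obtain
\[
\frac{dh_\nu}{dU}=G^{5/2}\left[(1-\eta)\frac{dF_\nu}{dU}+\frac{2\eta K}{(1-U)^2}\right],\qquad
K=2\nu F_\gamma+(3-2\nu)\,qF_\nu .
\]
So it suffices to prove that $K/(1-U)^2\in\mathcal C_+$.

Write $K=\sum K_nU^n$, and put $\mathsf c=\cos\pi\gamma=\sin\pi\nu$ and $\mathsf s=\sin\pi\gamma=-\cos\pi\nu$. Both numbers are positive. From (\ref{eq:taylor}) and $q=2(U+U^2+\cdots)$ we compute
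\[
K_0=2\nu\mathsf c,\qquad K_1=(8\nu^2-6)\mathsf s,\qquad K_2=K_1+\nu(20-16\nu^2)\mathsf c .
\]
For $n\ge3$, the coefficient of $U^n$ in $qF_\nu$ is twice the sum of the first $n$ coefficients of $F_\nu$. By (\ref{eq:taylor}) this sum is at least $(8\nu^2-1)\mathsf s>0$. Since $F_\gamma\in\mathcal C_+$, we get $K_n\ge0$ for $n\ge3$.

If $\nu^2\ge\frac34$, then also $K_1,K_2\ge0$, and we are done. Let $\nu^2<\frac34$. The first two coefficients of $K/(1-U)^2$ are $K_0>0$ and $2K_0+K_1$. For $n\ge2$, the coefficient of $U^n$ is the previous one plus $K_0+\dots+K_n$, and
\[
K_0+\dots+K_n\ge K_0+K_1+K_2=2K_1+\nu(22-16\nu^2)\mathsf c\ge2(2K_0+K_1).
\]
Thus everything follows from the inequality $2K_0+K_1\ge0$, which reads
\begin{equation}\label{eq:last}
(3-4\nu^2)\tan\pi\gamma\le2\nu .
\end{equation}
The partial fraction expansion of the tangent gives
\[
\tan\pi\gamma=\frac{8\gamma}\pi\sum_{j\ge1}\frac1{(2j-1)^2-4\gamma^2}\le\frac{8\gamma}{\pi(1-4\gamma^2)}\sum_{j\ge1}\frac1{(2j-1)^2}=\frac{\pi\gamma}{1-4\gamma^2}.
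\]
Also $3-4\nu^2=2-4\gamma-4\gamma^2\le2(1-2\gamma)$. The left hand side of (\ref{eq:last}) is therefore at most $2\pi\gamma/(1+2\gamma)$. This does not exceed $1+2\gamma=2\nu$, because $(1+2\gamma)^2\ge8\gamma$. The proof of Lemma \ref{lem:series} is complete.

\end{document}
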